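\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Keum--Naie surfaces and their moduli]{Keum--Naie surfaces and their moduli:\\ a proof by fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Double covers of $8$-nodal Enriques surfaces led Keum \cite{keum} and Naie \cite{naie} to a family of minimal surfaces of general type with $p_g=0$ and $K^2=4$. Bauer and Catanese described these surfaces anew, as quotients of double covers of a product of two elliptic curves by a free action of $G=(\ZZ/2\ZZ)^2$. From this description they obtained the following result (\cite[Theorem 0.1]{BC}, see also \cite[\S 5]{survey}), of which we give here a short proof.

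\begin{theo}[Bauer--Catanese]\label{main}
Every smooth complex projective surface with the homotopy type of a Keum--Naie surface is itself a Keum--Naie surface. The canonical models of these surfaces fill out a connected component of the Gieseker moduli space $\MM=\MM^{can}_{1,4}$, and this component is irreducible, normal, unirational and six-dimensional.
\end{theo}

Here $\MM$ is the quasi-projective coarse moduli scheme of canonical models with $\chi=1$ and $K^2=4$ \cite{gieseker}. We need two general facts about it, for which see \cite{guide}.
\begin{itemize}
\item[(M1)] Near the point $[X]$ it is analytically the quotient of the Kuranishi space $\Def(X)$ by the finite group $\Aut(X)$. The tangent space of $\Def(X)$ is $\Ext^1(\Omega^1_X,\hol_X)$.
\item[(M2)] Surfaces in the same connected component have diffeomorphic minimal models (by simultaneous resolution).
\end{itemize}

The proof in \cite{BC} first computes the fundamental group, using a Lefschetz type theorem of Mandelbaum and Moishezon. It recovers the two elliptic curves from the abelianizations of two subgroups of index two, and controls singularities through Horikawa's canonical resolution. For normality, it shows that the $18$-dimensional deformation space of the \'etale $G$-cover is smooth.

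We keep the starting point of \cite{BC}: one passes to the $G$-cover, whose cohomology ring shows that its Albanese map has degree two. The steps just listed can then be dispensed with.
\begin{itemize}
\item No fundamental group is computed. An element of $G$ fixing a point of the Albanese surface must interchange the two points above it. Once the action on $H^1$ is known, this remark determines the action on the Albanese surface, the line bundle of the double cover, and its linearization.
\item No branch curve is resolved. Riemann--Roch on the quotient by the Albanese involution writes $K^2-4\chi$ as a sum of two nonnegative terms, whose vanishing leaves only rational double points.
\item No obstruction space is examined. Taking $G$-invariants from the outset bounds the tangent space of $\Def(X)$ by $4+2$.
\end{itemize}
The argument also treats three points which are left implicit in \cite{BC}: the minimality of the given surface, the possibility that the homotopy equivalence reverses the orientation, and the identification of the linearized line bundle.

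Several ingredients come from elsewhere. The cotangent sequence of the double cover is used in \cite[\S 2]{BC}. The splitting of an Albanese variety along eigenspaces, and the Legendre coordinates of Section 1, appear in \cite{inouetype}. The Riemann--Roch computation for an involution is standard, see \cite{DMP} and \cite[Proposition 3]{rito}. Finally, Barja, Pardini and Stoppino \cite{BPS} and Lu and Zuo \cite{LZ} have classified all minimal surfaces of general type with maximal Albanese dimension and $K^2=4\chi$. Their theorem could replace a part of Section 3, but it is much deeper than that part, and we do not use it.

Section 1 writes the surfaces by equations, Section 2 deals with their moduli, and Section 3 with their homotopy type. The symbol $\equiv$ stands for linear equivalence, and $e$ for the topological Euler number.

\section{Equations for Keum--Naie surfaces}

We first recall the formulae for double covers (cf.\ \cite[I.17, V.22]{BHPV}). Let $A$ be an abelian surface and $\pi\colon\hat X\to A$ a finite morphism of degree two, where $\hat X$ has at most rational double points. Then $\hat X=\{w^2=f\}$ in the total space of a line bundle $L$, where $f\in H^0(L^{\otimes2})$ defines the branch divisor $D$, and
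\begin{equation}\label{double}
\pi_*\hol_{\hat X}=\hol_A\oplus L^{-1},\qquad \omega_{\hat X}=\pi^*L,\qquad K_{\hat X}^2=2L^2=4\chi(\hol_{\hat X}).
\end{equation}

Now let $E_1,E_2$ be elliptic curves and $\eta_i\in E_i$ points of order two. The group $G=\{1,\gamma_1,\gamma_2,\sigma\}$ acts on $A=E_1\times E_2$ by
\begin{equation}\label{action}
\begin{gathered}
\gamma_1(z_1,z_2)=(z_1+\eta_1,-z_2+\eta_2),\\
\gamma_2(z_1,z_2)=(-z_1+\eta_1,z_2+\eta_2),\qquad \sigma(z)=-z.
\end{gathered}
\end{equation}
Translation by $\eta_i$ induces an involution of $E_i/\{\pm1\}=\PP^1$ which fixes none of the four branch points. Choose the coordinate $x_i$ on $\PP^1$ so that this involution is $x_i\mapsto-x_i$ and $x_i(0)=1$. Then $E_i$ is the smooth completion of
$$y_i^2=(x_i^2-1)(x_i^2-\lambda_i),\qquad\lambda_i\neq0,1.$$
The translation, having no fixed points, is $(x_i,y_i)\mapsto(-x_i,-y_i)$, and all $\lambda_i\neq0,1$ occur. Thus $\gamma_i$ changes the signs of $x_1,x_2,y_i$ and fixes the remaining coordinate.

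Let $L=\hol_A(P)$, where $P$ is the polar divisor of $x_1x_2$. It has degree $2$ on each factor, so it is ample with $L^2=8$. Its sections are rational functions, which gives a \emph{natural} action of $G$ on $L$. We twist this action by a character, so that on the fibre coordinate $w$ over $A\setminus P$ we have
\begin{equation}\label{twist}
\gamma_1(w)=w,\qquad\gamma_2(w)=-w.
\end{equation}
The twist does not affect $L^{\otimes2}$. A basis of $H^0(L^{\otimes2})$ is given by the products of one of $1,x_1,x_1^2,y_1$ with one of $1,x_2,x_2^2,y_2$. Hence $H^0(L^{\otimes2})^G$ is the five-dimensional space of the sections
\begin{equation}\label{f}
f=c_0+c_1x_1^2+c_2x_2^2+c_3x_1^2x_2^2+c_4x_1x_2.
\end{equation}

\begin{defin}\label{def}
Take $f$ as in \eqref{f}, such that $\hat X=\{w^2=f\}$ has at most rational double points and $G$ acts freely on it. The minimal resolution $S$ of $X=\hat X/G$ is called a \emph{Keum--Naie surface}.
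\end{defin}

This is the definition of \cite[\S1]{BC} written in coordinates; the origin used there is a point with $x_1=x_2=\infty$.

On $A$ only $\sigma$ has fixed points, namely the sixteen points of $A[2]$, and it acts by $-1$ on the fibres of $L$ over them. So the action on $\hat X$ is free exactly when $f$ has no zero on $A[2]$. Rescaling $w$, we may assume that $f(0)=\sum c_j=1$. The admissible $(\lambda_1,\lambda_2,f)$ then form a Zariski open set
$$T\subset\CC^2\times\CC^4,$$
which carries a flat family containing all the surfaces $X$. It is nonempty by Bertini's theorem, since the sections \eqref{f} have no common zero.

\begin{prop}\label{basic}
Let $S$ be a Keum--Naie surface, and let $\hat S$ be the minimal resolution of $\hat X$, an \'etale $G$-cover of $S$. Then:
\begin{itemize}
\item[i)] $K_{\hat S}^2=16$, $\chi(\hol_{\hat S})=4$ and $e(\hat S)=32$;
\item[ii)] $S$ is minimal of general type with canonical model $X$, and $K_S^2=4$, $p_g(S)=q(S)=0$;
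\item[iii)] $\hat S\to A$ is the Albanese map;
\item[iv)] the intersection form on $H^2(\hat S,\ZZ)$ is even.
\end{itemize}
\end{prop}

\begin{proof}
Part i) follows from \eqref{double} and Noether's formula. Also by \eqref{double}, $\omega_{\hat X}$ is ample and $H^1(\hol_{\hat X})=H^1(\hol_A)$. This space has no $G$-invariants, so $q(S)=0$, and we get ii) on dividing by $|G|=4$.

Since $q(\hat S)=2$, the induced map $\Alb(\hat S)\to A$ is an isogeny of degree $1$ or $2$. Degree $2$ would make $\hat S$ birational to an abelian surface, whence iii).

Finally, $c_1(L)$ is divisible by $2$, hence so is the class of $K_{\hat S}$. By Wu's formula $\xi^2+K_{\hat S}\cdot\xi$ is even for all $\xi\in H^2(\hat S,\ZZ)$, whence iv).
\end{proof}

\section{The component of the moduli space}

This section derives the second half of Theorem \ref{main} from the first half, which is proved independently in Section 3.

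\begin{theo}\label{moduli}
For the canonical model $X$ of any Keum--Naie surface, $\Def(X)$ is smooth of dimension $6$. The image of $T\to\MM$ is a connected component of $\MM$, which is irreducible, normal, unirational and six-dimensional.
\end{theo}

We bound $\Def(X)$ from above and from below.

\begin{lemma}\label{upper}
$\dim\Ext^1(\Omega^1_X,\hol_X)\le6$.
\end{lemma}

\begin{proof}
As $\hat X\to X$ is \'etale, the space in question is $\Ext^1(\Omega^1_{\hat X},\hol_{\hat X})^G$. There are equivariant exact sequences
\begin{gather*}
0\to\pi^*\Omega^1_A\to\Omega^1_{\hat X}\to\Omega^1_{\hat X/A}\to0,\\
0\to\pi^*L^{\otimes(-2)}\xrightarrow{\,2w\,}\pi^*L^{-1}\to\Omega^1_{\hat X/A}\to0;
\end{gather*}
in both, the map on the left is injective because it is generically injective and its source is locally free. The scheme $\{w=0\}\subset\hat X$ is isomorphic to $D$. So the second sequence gives $\mathcal Hom(\Omega^1_{\hat X/A},\hol_{\hat X})=0$ and $\mathcal Ext^1(\Omega^1_{\hat X/A},\hol_{\hat X})=L^{\otimes2}|_D$. The first one then yields the exact sequence
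$$H^0(L^{\otimes2}|_D)^G\to\Ext^1(\Omega^1_{\hat X},\hol_{\hat X})^G\to H^1(\pi^*\Theta_A)^G,$$
where $\Theta_A$ is the tangent sheaf.

Since $H^1(\hol_A)^G=0$, the left term is $H^0(L^{\otimes2})^G/\CC f$, of dimension $4$. Since $H^1(L^{-1})=0$, the right term is $H^1(\Theta_A)^G$, which is spanned by the two classes $d\bar z_i\otimes\partial/\partial z_i$.
\end{proof}

\begin{lemma}\label{lower}
The morphism $T\to\MM$ has finite fibres.
\end{lemma}

\begin{proof}
A given $X$ has finitely many \'etale $G$-covers. So it suffices to fix $(\lambda_1,\lambda_2,f)\in T$ and to show that only finitely many $(\lambda'_1,\lambda'_2,f')\in T$ give a surface equivariantly isomorphic to $\hat X$.

By Proposition \ref{basic}, iii), such an isomorphism induces an equivariant isomorphism $A\to A'$ taking $D$ to $D'$. Its linear part respects the eigenspaces of $\gamma_1$, so it is a product of isomorphisms $E_i\to E_i'$. These descend to the quotients by $G$, which are lines with coordinate $x_i^2$, and they take the branch set $\{0,1,\infty,\lambda_i\}$ to $\{0,1,\infty,\lambda'_i\}$. This leaves finitely many choices for the $\lambda_i'$ and for the isomorphism $A\to A'$. Finally, $D'$ determines $f'$.
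\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
If $t\in T$ corresponds to $X$, our family induces a map of germs $(T,t)\to\Def(X)$. Its fibres are finite by Lemma \ref{lower}, so $\dim\Def(X)\ge6$. By Lemma \ref{upper}, $\Def(X)$ is smooth of dimension $6$, and by (M1), $\MM$ is normal of dimension $6$ at $[X]$.

The image of $T$ lies in one connected component of $\MM$. By (M2) and Theorem \ref{homotopy} below, it is the whole component. Since $T$ is open in $\CC^6$, this component is irreducible and unirational.
\end{proof}

\section{The homotopy type of Keum--Naie surfaces}

It remains to establish the first half of Theorem \ref{main}.

\begin{theo}\label{homotopy}
If a smooth complex projective surface $S$ has the homotopy type of a Keum--Naie surface $S_0$, then it is one of the surfaces of Definition \ref{def}.
\end{theo}

We begin by showing that the choices made in Section 1 are forced by the freeness of the action.

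\begin{prop}\label{recognition}
Let $G$ act by biholomorphic maps on an abelian surface $A$. Assume that
\begin{itemize}
\item[$(*)$] $H_1(A,\ZZ)=\Lambda_1\oplus\Lambda_2$ with $\Lambda_i\cong\ZZ^2$, where $\gamma_i$ acts by $1$ on $\Lambda_i$ and by $-1$ on the other summand.
\end{itemize}
Let $\pi\colon\hat X\to A$ be a finite equivariant morphism of degree two, where $\hat X$ has at most rational double points, $\chi(\hol_{\hat X})=4$, and $G$ acts freely on $\hat X$. Then $\hat X/G$ is the canonical model of a Keum--Naie surface.
\end{prop}

\begin{proof}
Write $\hat X=\{w^2=f\}$ with $f\in H^0(L^{\otimes2})$. The group preserves the trace-free summand $L^{-1}$ of $\pi_*\hol_{\hat X}$. Hence its action on $\hat X$ comes from an action on $L$ for which $f$ is invariant. By \eqref{double} we have $L^2=8$. So the effective divisor $D$ has positive square, and is ample.

If $g\neq1$ fixes $a\in A$, it permutes $\pi^{-1}(a)$ without fixed points. Therefore
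\begin{equation}\label{key}
a\notin D,\quad\text{and $g$ acts by $-1$ on the fibre of $L$ at $a$.}
\end{equation}

\emph{The action on $A$.} The planes $\Lambda_i\otimes\RR$ are the eigenspaces of a $\CC$-linear map, hence are complex lines. So $A=E_1\times E_2$, where $E_i$ has lattice $\Lambda_i$. The linear part of $\sigma$ is $-1$; thus $\sigma$ has a fixed point, which we take as the origin. Since $\gamma_1$ commutes with $\sigma$ and $\gamma_2=\gamma_1\sigma$, the action has the form \eqref{action} with $2\eta_i=0$. If $\eta_i$ were $0$, then $\gamma_i$ would fix a curve pointwise. This curve would meet the ample divisor $D$, against \eqref{key}. So $\eta_1$ and $\eta_2$ have order two, and we may use the coordinates of Section 1.

\emph{The line bundle.} The class $c_1(L)$ is invariant, whereas $\gamma_1$ acts by $-1$ on the K\"unneth summand $H^1(E_1)\otimes H^1(E_2)$. Hence $L\cong L_1\boxtimes L_2$, where $L_i$ is the restriction of $L$ to the axis $E_i$. The degrees of $L_1$ and $L_2$ are positive, with product $L^2/2=4$.

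Compose the action of $\sigma$ on $L_i$ with multiplication by $-1$. By \eqref{key}, the resulting involution is trivial on the fibres over the ramification points of $x_i\colon E_i\to\PP^1$. A nonzero invariant rational section of $L_i$ has therefore even order at these points, and its divisor is a pull-back from $\PP^1$. So both degrees are even, hence equal to $2$, and $L_i\cong x_i^*\hol_{\PP^1}(1)$. Thus $L$ is the line bundle of Section 1.

\emph{The action on $L$.} It differs from the natural action by a character $\psi$ of $G$. Under the natural action $\sigma$ is trivial on the fibre at $0$, so \eqref{key} gives $\psi(\gamma_1)\psi(\gamma_2)=-1$. After exchanging the indices $1$ and $2$ throughout, if necessary, this is the action \eqref{twist}. All the requirements of Definition \ref{def} are now met.
\end{proof}

The next lemma will provide the rational double points. Its conclusion is obtained in \cite[\S3]{BC} and \cite[\S3]{BPS} by means of the canonical resolution.

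\begin{lemma}\label{involution}
Let $Y$ be a smooth projective surface with $K_Y$ nef and $K_Y^2=4\chi(\hol_Y)$. Let $\alpha\colon Y\to A$ be a generically finite morphism of degree two onto an abelian surface. Then every irreducible curve contracted by $\alpha$ is a $(-2)$-curve.
\end{lemma}

\begin{proof}
The covering involution is biregular because $K_Y$ is nef. Let $b\colon Y'\to Y$ be the blow-up of its $k$ isolated fixed points. The fixed locus on $Y'$ is a smooth curve $R$, having the $k$ exceptional curves among its connected components. Let $\rho\colon Y'\to W$ be the quotient map.

The surface $W$ is smooth, and $\alpha$ induces a birational morphism $W\to A$. So $\chi(\hol_W)=0$, and $K_W\equiv Z$ for an effective divisor $Z$ containing every curve contracted by $W\to A$. We have $K_{Y'}\equiv\rho^*Z+R$, and $\rho_*\hol_{Y'}=\hol_W\oplus\hol_W(-M)$ with $\rho^*M\equiv R$. Riemann--Roch on $W$ gives
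$$4\chi(\hol_Y)=2M\cdot(M+Z)=R\cdot K_{Y'}=R\cdot b^*K_Y-k.$$
Since $K_Y^2=b^*K_Y\cdot(\rho^*Z+R)$, we obtain
$$0=K_Y^2-4\chi(\hol_Y)=k+b^*K_Y\cdot\rho^*Z.$$
Thus the nef divisor $b^*K_Y$ has degree $0$ on every component of $\rho^*Z$. If $\alpha$ contracts $C$, the strict transform of $C$ is such a component, so $K_Y\cdot C=0$. As $C^2<0$, adjunction shows that $C$ is a $(-2)$-curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Pull back the cover $\hat S_0\to S_0$ by a homotopy equivalence $S\to S_0$. We get an \'etale $G$-cover $\hat S\to S$ and an equivariant isomorphism of graded rings
\begin{equation}\label{ring}
H^*(\hat S,\ZZ)\cong H^*(\hat S_0,\ZZ).
\end{equation}
Through \eqref{ring} we transfer Proposition \ref{basic} from $\hat S_0$ to $\hat S$.

Let $\alpha\colon\hat S\to A$ be the Albanese map. By its universal property, $G$ acts on $A$ so that $\alpha$ is equivariant. Since $H^1(A,\ZZ)=H^1(\hat S,\ZZ)$, we see that $A$ is a surface and that $(*)$ holds. The product of the four elements of a basis of $H^1(\hat S,\ZZ)$ is $\deg\alpha$ times a generator of $H^4(\hat S,\ZZ)$. Hence $\deg\alpha=2$, as for $\hat S_0$; this is the argument of \cite[\S3]{BC}. In particular $\hat S$ has an effective canonical divisor. It has no $(-1)$-curves, because its intersection form is even. So $K_{\hat S}$ is nef.

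\emph{We claim that $\alpha$ contracts only $(-2)$-curves.} If \eqref{ring} preserves the orientation, then $\hat S$ and $\hat S_0$ have the same Euler number and signature, hence the same $K^2$ and $\chi$. The claim then follows from Lemma \ref{involution}.

If \eqref{ring} reverses the orientation, the intersection form on $H^2(\hat S,\RR)^G$ has negative index $b_2^+(S_0)=2p_g(S_0)+1=1$. By $(*)$, the subspace $\alpha^*H^2(A,\RR)^G$ is a hyperbolic plane, so it already contains a class of negative square. The sum of all curves contracted by $\alpha$ is invariant and orthogonal to this plane, and it has negative square unless it is zero. So in this case no curve is contracted, and the claim holds again.

Let $\hat S\to\hat X\to A$ be the Stein factorization of $\alpha$. By the claim, $\hat X$ has at most rational double points and $\hat S$ is its minimal resolution. Noether's formula and \eqref{double} give $8\chi(\hol_{\hat X})=e(\hat S)=32$, that is, $\chi(\hol_{\hat X})=4$.

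The induced action of $G$ on $\hat X$ is free. Indeed, a fibre of $\hat S\to\hat X$ is a point or a tree of smooth rational curves. An involution of such a tree preserves a component or a node, hence has a fixed point, while $G$ acts freely on $\hat S$.

Proposition \ref{recognition} now applies to $\hat X$, and $S=\hat S/G$ is the minimal resolution of $\hat X/G$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rema}
The homotopy equivalence served only to produce \eqref{ring}. So a smooth projective surface is a Keum--Naie surface as soon as it has an \'etale $G$-cover whose integral cohomology ring is equivariantly isomorphic to that of $\hat S_0$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BPS} M. A. Barja, R. Pardini, L. Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016), 734--743; arXiv:1504.06590.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

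\bibitem{BC} I. Bauer, F. Catanese, \emph{The moduli space of Keum--Naie surfaces}, Groups Geom. Dyn. 5 (2011), 231--250; arXiv:0909.1733.

\bibitem{inouetype} I. Bauer, F. Catanese, \emph{Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$}, in: Geometry and arithmetic, EMS, 2012; arXiv:1205.7042.

\bibitem{survey} I. Bauer, F. Catanese, R. Pignatelli, \emph{Surfaces of general type with geometric genus zero: a survey}, in: Complex and differential geometry, Springer, 2011; arXiv:1004.2583.

\bibitem{guide} F. Catanese, \emph{A superficial working guide to deformations and moduli}, in: Handbook of moduli, Vol. I, International Press, 2013, 161--215.

\bibitem{DMP} I. Dolgachev, M. Mendes Lopes, R. Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. 132 (2002), 349--363.

\bibitem{gieseker} D. Gieseker, \emph{Global moduli for surfaces of general type}, Invent. Math. 43 (1977), 233--282.

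\bibitem{keum} J. H. Keum, \emph{Some new surfaces of general type with $p_g=0$}, unpublished manuscript, 1988.

\bibitem{LZ} X. Lu, K. Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem{naie} D. Naie, \emph{Surfaces d'Enriques et une construction de surfaces de type g\'en\'eral avec $p_g=0$}, Math. Z. 215 (1994), 269--280.

\bibitem{rito} C. Rito, \emph{Involutions on surfaces with $p_g=q=1$}, Collect. Math. 61 (2010), 81--106; arXiv:0805.4513.

\end{thebibliography}

\end{document}
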